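# Exact spin-polarized Bose-Einstein condensates in a spin-orbit coupled bilayer at finite interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Rashba bilayer with Kramers-degenerate bands has been predicted to form a spin-polarized plane wave when the interspin repulsion dominates. We prove that such a state, with an interaction-renormalized momentum and polarization, is the exact Gross-Pitaevskii ground state among all wave functions, unique up to symmetry. For every interaction ratio $c_{12}>1$, this holds at all densities in an interval of tunneling strengths, which gives an exact density-dependent boundary to the zero-momentum phase. Below a finite spin-interaction energy it holds in an explicit tunneling range. This range is optimal both for $c_{12}\to1$ and for $c_{12}\ge(5+\sqrt{17})/2$. We also prove that slightly unequal spin-orbit couplings produce an exact excited-band condensate.

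---

Synthetic spin-orbit coupling (SOC) allows Bose gases to condense at nonzero momentum [1,2]. With Rashba SOC the band minimum is a ring, and the interaction selects the condensate. A single layer favors a plane wave (PW) or a standing wave (SW), according to whether the ratio $c_{12}$ of interspin to intraspin repulsion is below or above one [3]. A second layer allows further phases [4–6].

Cheng, Zhou, Zhou, Guo and Gong [5] studied a bilayer in which inversion and time reversal make every band doubly degenerate. They predicted a spin-polarized plane wave (PW2) for $c_{12}>1$ and reduced tunneling $\sqrt2<t'<2$, with polarization $t'/2$. At $t'=2$ it becomes a fully polarized zero-momentum state (ZM1). They also predicted excited-band condensation for unequal SOC.

These predictions, like those for related gases [6,7], rest on few-wave trial states and numerics. At finite density, however, the condensate can leave the ring, mix bands, and form domains or lattices. Even a complete minimization on the ring gives only the first order in the interaction. Rigorous results exist for a one-dimensional stripe model [8], and Fourier bounds have recently identified exact minimizers in a different isotropic pattern problem [9]. We know of no such finite-density result for the bilayer.

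Here we bound the energy of every wave function from below.

**(I)** For every $c_{12}>1$ we find the exact ground state at all densities when $t'$ is close enough to 2. The PW2–ZM1 boundary moves with density.

**(II)** At small but finite spin interaction, PW2 is exact in an explicit range of $t'$. For weakly immiscible gases this range fills the whole window of Ref. [5].

**(III)** Excited-band condensation is an exact ground-state property for slightly unequal SOC.

***Model and Hamiltonian.*** We use the model of Ref. [5], with momenta in units of the SOC strength $\lambda$ and energies in units of $t_0=\lambda^2/2m$. The field $\psi=(\psi_{1\uparrow},\psi_{1\downarrow},\psi_{2\uparrow},\psi_{2\downarrow})^T$ lives on a two-dimensional torus of any size and shape. We write $\langle\cdot\rangle$ for the spatial average, $\|f\|^2=\langle|f|^2\rangle$, $n=n_1+n_2$ and $n_-=n_1-n_2$. For $\langle n\rangle=1$ the energy per particle is

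$$
E=\Big\langle\psi^\dagger H\psi+\gamma(n^2+n_-^2)+8\kappa\sum_i n_{i\uparrow}n_{i\downarrow}\Big\rangle,\qquad
H=k^2+2\tau_z\,\mathbf k\cdot\boldsymbol\sigma-2h\tau_x. \tag{1}
$$

The matrices $\tau$ act on the layers. At total density $\rho$,

$$
h=\frac{t'}2,\qquad \gamma=\frac{g\rho}{4t_0},\qquad \kappa=\frac{(c_{12}-1)g\rho}{8t_0},\qquad A=\frac{\gamma+\kappa}{\kappa}=\frac{c_{12}+1}{c_{12}-1}.
$$

We assume $g>0$ and $c_{12}>1$ throughout.

For $0<p\le1$ put $p_\pm=1\pm p$, $k_0=\sqrt{1-p^2}$ and $D=\tau_z\mathbf k\cdot\boldsymbol\sigma-p\tau_x$. Then $D^2=k^2+p^2$, so

$$
H=(D+1)^2-1-p^2+2(p-h)\tau_x. \tag{2}
$$

With $\psi_\pm=(\psi_1\pm\psi_2)/\sqrt2$, define the doublets $F=(\psi_{+\uparrow},\bar\psi_{+\downarrow})$ and $G=(\psi_{-\downarrow},-\bar\psi_{-\uparrow})$. Up to signs and complex conjugation, the components of $\chi=(D+1)\psi$ are

$$
\chi_1=\Pi^\dagger G+p_-F,\qquad \chi_2=\Pi F+p_+G,\qquad \Pi=-i\partial_x+\partial_y. \tag{3}
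$$

***Phase Diagram.*** The candidate ground states are

$$
\psi_{\rm PW}=\tfrac12\big(\sqrt{p_+},\,-\sqrt{p_-}e^{i\theta},\,\sqrt{p_+},\,\sqrt{p_-}e^{i\theta}\big)^Te^{ik_0(x\cos\theta+y\sin\theta)} \tag{4}
$$

and their time reverses, with any global phase. Their polarization $|\langle\sigma_z\rangle|$ equals $p$, which we choose as follows:

$$
\begin{aligned}
h<1-\kappa:&\quad p=\frac h{1-\kappa}, & E_{\rm PW}&=\gamma+\kappa-1-\frac{h^2}{1-\kappa} &&\text{(PW2)},\\
h\ge1-\kappa:&\quad p=1, & E_{\rm PW}&=\gamma-2h &&\text{(ZM1)}.
\end{aligned} \tag{5}
$$

We call the state *exact* if $E\ge E_{\rm PW}$ for every normalized $\psi$ on every torus, with equality only for these states. Equality is attained whenever the torus admits a momentum of length $k_0$.

**Theorem 1.** *Fix $0<p_1<1$ and $\bar c>1$. Suppose that either*

*(a) $p_1^2>\max\left\{\dfrac{1+\sqrt{17}}8,\ \dfrac{\bar c-1}{\bar c+1}\right\}$, or*

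*(b) $p_1^2>1/2$ and $\bar c$ is sufficiently close to 1, depending on $p_1$.*

*Then there is $\kappa_0>0$ such that the state (4), (5) is exact for $1<c_{12}\le\bar c$, $h\ge p_1$ and $\kappa\le\kappa_0$. If $h\ge1-\kappa_0$, it is exact at every density.*

**Theorem 2.** *For every $c_{12}>1$ and $0<h<1$, ZM1 is exact when*

$$
\kappa\ge5(1-h)+\frac{25(1-h)^2}{4\gamma}.
$$

For $2(1-\kappa_0)\le t'<2$, Theorem 1 gives the complete phase diagram as a function of density. There is a single continuous transition, at

$$
t'=2-\frac{(c_{12}-1)g\rho}{4t_0}. \tag{6}
$$

An analogous shift was obtained variationally for the Raman-coupled gas [7]. The condition $\kappa\le\kappa_0$ restricts only the spin interaction, so it allows arbitrarily large $g\rho$ as $c_{12}\to1$.

Two trial states show where the ranges are optimal. Take $p=h$ in Eq. (3), $G=-\Pi F/p_+$, and

$$
F=\sqrt{p_+/2}\,(\cos k_0x,\ \sin k_0x)\qquad\text{or}\qquad F=\sqrt{p_+}\,(\cos k_0x,\ 0).
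$$

The first is the SW of Ref. [5], and the second is a density-modulated stripe. For $h<1-\kappa$ their energies exceed $E_{\rm PW}$ by

$$
\kappa\Big[\frac{h^2}{1-\kappa}-\frac12\Big]\qquad\text{and}\qquad\kappa\Big[\frac{Ah^2-1}2+\frac{\kappa h^2}{1-\kappa}\Big].
$$

PW2 therefore fails at small $\kappa$ if $h^2<\max\{1/2,1/A\}$. So the threshold in (b) is optimal, and so is the threshold in (a) for $\bar c\ge(5+\sqrt{17})/2$. For smaller $\bar c$, case (a) covers all $t'>[(1+\sqrt{17})/2]^{1/2}\approx1.60$.

***Reduction to a Density-Independent Inequality.*** Write $F\wedge G=F_1G_2-F_2G_1$ and introduce

$$
\begin{gathered}
u=|F|^2-\tfrac{p_+}2,\qquad v=|G|^2-\tfrac{p_-}2,\qquad X=F_1F_2,\qquad Y=G_1G_2,\\
Z=F_1G_2+F_2G_1,\qquad \omega=F\wedge G,\qquad w=\bar X-Y.
\end{gathered}
$$

Then $n=1+u+v$, $\psi^\dagger\tau_x\psi=p+u-v$, $n_-=-2\,\mathrm{Re}\,\omega$ and $\omega^2=Z^2-4XY$.

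The sum of $\bar\psi_{i\uparrow}\psi_{i\downarrow}$ over the layers is $w$. Their difference is $\bar F_1G_1-\bar F_2G_2$, whose squared modulus is $|F|^2|G|^2-|Z|^2$. Hence

$$
8\sum_in_{i\uparrow}n_{i\downarrow}=n^2-(p+u-v)^2+4|w|^2-4|Z|^2. \tag{7}
$$

When $h=p(1-\kappa)$ and $\langle n\rangle=1$, Eqs. (1), (2) and (7) give the identity

$$
\begin{gathered}
E-E_{\rm PW}=\|\chi\|^2+\kappa\langle W\rangle,\\
W=A(u+v)^2+(A-1)n_-^2+W_0,\qquad W_0=4|w|^2-4|Z|^2-(u-v)^2.
\end{gathered} \tag{8}
$$

The function $W$ is not pointwise positive. To measure the deviation from a polarized plane wave, set

$$
d^2=u^2+v^2+|X|^2+|Y|^2+|Z|^2,\qquad \mathcal D^2=\langle d^2\rangle.
$$

Below, $a$ and $C$ denote positive constants independent of the torus and of $p\in[p_1,1]$.

**Proposition.** *Under (a) or (b), every $\psi$, normalized or not, satisfies*

$$
\langle W\rangle+C\|\chi\|^2\ge a\mathcal D^2. \tag{9}
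$$

This implies Theorem 1 with $\kappa_0=\min\{1/(2C),1-p_1\}$, as follows.

For $h\le1-\kappa$, Eqs. (8) and (9) give $E\ge E_{\rm PW}$, and equality forces $\chi=0$ and $d=0$. Then $\psi$ is smooth and, up to time reversal, $F_2=G_2=0$. The component $F_1$ has constant modulus and obeys $-\Delta F_1=k_0^2F_1$. Its phase gradient is harmonic and periodic, hence constant. This is the state (4).

For $1-\kappa<h<1$, note that $E-\gamma$ is nondecreasing in $\gamma$ and $\kappa$ for every normalized state, and constant for ZM1. Exactness therefore follows from the lower density at which $\kappa=1-h$.

For $h\ge1$, Eq. (2) with $p=1$ shows that ZM1 alone minimizes all terms of Eq. (1) simultaneously.

It remains to prove the Proposition. Since $W$ increases with $A$, we may take $c_{12}=\bar c$.

***Momentum Transfer beyond the Ring Diameter.*** A product of two waves on the ring carries momentum at most $2k_0$. We need a version of this fact for arbitrary smooth fields, which is a Bernstein inequality with a remainder. Put

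$$
\xi=(-\Delta-k_0^2)\psi=(D+1)\chi-2\chi,\qquad N=\max\{1,\sup n\},\qquad \mathcal E=\sqrt N\,(\|\chi\|+\|\xi\|).
$$

**Lemma.** *Let $B$ be a constant plus a fixed quadratic form in $\psi,\bar\psi$. Its Fourier coefficients obey*

$$
\sum_{\mathbf q}(q^2-4k_0^2)_+|B_{\mathbf q}|^2\le C\sqrt N\,\|\xi\|\,\|B\|. \tag{10}
$$

*Proof.* Regard $\psi$ as a real vector and write the quadratic form as $\beta(\psi,\psi)$, with $\beta$ bilinear. For $\mathbf k+\mathbf k'=\mathbf q$,

$$
(k^2-k_0^2)+(k'^2-k_0^2)=\ell_q+\tfrac12|\mathbf k-\mathbf k'|^2,\qquad \ell_q=\tfrac12q^2-2k_0^2.
$$

For $\ell_q>0$ it follows that $B_{\mathbf q}=\int_0^\infty e^{-\nu\ell_q}(R_\nu)_{\mathbf q}\,d\nu$. Here $R_\nu(\mathbf r)$ is the average of

$$
\beta\big(\xi(\mathbf r+\mathbf s),\psi(\mathbf r-\mathbf s)\big)+\beta\big(\psi(\mathbf r+\mathbf s),\xi(\mathbf r-\mathbf s)\big)
$$

over a centered Gaussian vector $\mathbf s$ of variance $\nu$ per component. In particular $\|R_\nu\|\le C\sqrt N\|\xi\|$.

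For $\ell>\epsilon>0$ we have $(\ell-\epsilon)^{1/2}e^{-\nu\ell}\le\nu^{-1/2}e^{-\nu\epsilon}$. Minkowski's inequality then gives

$$
\sum_{\mathbf q}(\ell_q-\epsilon)_+|B_{\mathbf q}|^2\le CN\|\xi\|^2/\epsilon.
$$

Add $\epsilon\|B\|^2$ and optimize $\epsilon$. ∎

From now on, $\simeq$ and $\gtrsim$ mean $=$ and $\ge$ up to an additive error $C(\mathcal E\mathcal D+\mathcal E^2)$. Define

$$
\mathcal B(B)=4k_0^2\|B\|^2-\|\nabla B\|^2.
$$

The Lemma gives $\mathcal B(B)\gtrsim0$ for $B=u,v,X,Y,w,\bar F_1F_2$ and $\bar G_1G_2$, since each has norm at most $C\mathcal D$.

By Eq. (3), up to terms $O(|\psi||\chi|)$,

$$
\Pi X=-p_+Z,\qquad \Pi^\dagger Y=-p_-Z,\qquad \Pi^\dagger w=2\,\mathrm{Re}Z-2ip\,\mathrm{Im}Z. \tag{11}
$$

Every periodic function satisfies $\|\Pi f\|=\|\Pi^\dagger f\|=\|\nabla f\|$. With $R=\|X\|^2+\|Y\|^2$, $z_R=\|\mathrm{Re}Z\|^2$ and $z_I=\|\mathrm{Im}Z\|^2$, we obtain

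$$
2k_0^2R\gtrsim(1+p^2)\|Z\|^2,\qquad k_0^2\|w\|^2-z_R-p^2z_I\simeq\tfrac14\mathcal B(w)\gtrsim0. \tag{12}
$$

Next let $J(f)=|\Pi f|^2-|\nabla f|^2=|\nabla f|^2-|\Pi^\dagger f|^2$, which is a multiple of the Jacobian of $f$. For doublets we sum over components. Integration by parts gives

$$
\langle u|\nabla F|^2\rangle=\langle u\,\mathrm{Re}\,F^\dagger(-\Delta F)\rangle-\tfrac12\|\nabla u\|^2. \tag{13}
$$

Within the allowed error we may replace $\Pi F$ by $-p_+G$ and $-\Delta F$ by $k_0^2F$. Since $p_+^2|G|^2-k_0^2|F|^2=p_+^2v-k_0^2u$, this yields

$$
p_+^2\langle uv\rangle+k_0^2\|u\|^2\simeq\tfrac12\mathcal B(u)+\langle uJ(F)\rangle.
$$

Adding the corresponding relation for $G$ gives

$$
\|u+v\|^2-p^2\|u-v\|^2\simeq\tfrac12\mathcal B(u)+\tfrac12\mathcal B(v)+\mathcal J,\qquad \mathcal J=\langle uJ(F)-vJ(G)\rangle. \tag{14}
$$

The term $\mathcal J$ vanishes when all momenta are collinear. Cases (a) and (b) control it in different ways.

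***Arbitrary Interaction Ratio.*** We first prove case (a). For $\partial=\Pi,\partial_x$ or $\partial_y$,

$$
|F|^2|\partial F|^2=\tfrac14|\partial(F\otimes F)|^2+\tfrac12|F\wedge\partial F|^2.
$$

Hence $2\langle uJ(F)\rangle=\|F\wedge\Pi F\|^2-\|F\wedge\nabla F\|^2$. The first term is $\simeq p_+^2\|\omega\|^2$. For the second we use

$$
\|F\wedge\nabla F\|^2=\|\nabla X\|^2+2\|\nabla(\bar F_1F_2)\|^2+2\,\mathrm{Re}\langle\bar X(F_2\Delta F_1+F_1\Delta F_2)\rangle. \tag{15}
$$

To check this, put $\mathbf j_i=\bar F_i\nabla F_i$ and

$$
S_0=\|F_2\nabla F_1\|^2+\|F_1\nabla F_2\|^2,\qquad S_1=2\,\mathrm{Re}\langle\mathbf j_1\cdot\bar{\mathbf j}_2\rangle,\qquad S_2=2\,\mathrm{Re}\langle\mathbf j_1\cdot\mathbf j_2\rangle.
$$

The left side of Eq. (15) is $S_0-S_1$. The three terms on the right are $S_0+S_1$, $2(S_0+S_2)$ and $-2(S_0+S_1+S_2)$.

By Eqs. (10) and (11), the right side of Eq. (15) is at most $p_+^2\|Z\|^2+4k_0^2\|X\|^2$ within the allowed error. Treating $G$ in the same way gives

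$$
\mathcal J\gtrsim(1+p^2)(\|\omega\|^2-\|Z\|^2)-2k_0^2R. \tag{16}
$$

The pointwise inequality $|\omega|^2\ge-\mathrm{Re}(Z^2-4XY)$ gives

$$
\|\omega\|^2\ge z_I-z_R+2R-2\|w\|^2.
$$

We apply this to the part $p^2\|\omega\|^2$ of Eq. (16) and discard the remaining $\|\omega\|^2$. Equations (8) and (14) then yield

$$
\begin{gathered}
p^2\langle W\rangle\gtrsim(Ap^2-1)\|u+v\|^2+P-Q,\\
P=2p^2\|w\|^2+2(2p^2-1)R,\qquad Q=(1+4p^2)z_I+(1+6p^2)z_R.
\end{gathered}
$$

When Eq. (12) is inserted, $z_R$ and $z_I$ acquire the same coefficient:

$$
k_0^2(P-Q)\gtrsim2(4p^4-p^2-1)\|Z\|^2\ge\eta Q,\qquad \eta=\tfrac27(4p^4-p^2-1).
$$

Under (a), both $\eta$ and $Ap^2-1$ are bounded away from zero. The last inequality gives $(k_0^2+\eta)(P-Q)\gtrsim\eta P$ and $P\gtrsim\eta Q$, which remain useful at $k_0=0$. Thus $\langle W\rangle$ controls $\|u+v\|^2+R+\|Z\|^2$. By Eqs. (14) and (16), these quantities control $\|u-v\|^2$. Absorbing the error $\mathcal E\mathcal D$ by Young's inequality, we reach

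$$
\langle W\rangle\ge2a\mathcal D^2-C\mathcal E^2. \tag{17}
$$

The error $\mathcal E$ still contains the peak density and second derivatives. To remove them, let $U=W-ad^2$, with $a$ so small that the quartic part of $U$ is at least $(A-1)n^2/2$. For small $s>0$, minimize $\|\chi\|^2+s\langle U\rangle$ without a normalization constraint. This functional is coercive, so it has a smooth minimizer, which satisfies

$$
(D+1)\chi=-s\,\partial U/\partial\bar\psi. \tag{18}
$$

Extend the minimizer periodically to the plane. Take a cutoff $0\le f\le1$ that equals one on a unit disc, is supported within radius $2s^{-1/2}$, and has $|\nabla f|\le\sqrt s$. We test Eq. (18) with $f^4\psi$ and use

$$
\mathrm{Re}\int f^4\psi^\dagger(D+1)^2\psi=\int|(D+1)f^2\psi|^2-\int|\nabla f^2|^2n.
$$

This gives

$$
\int f^4n^2\le C\int f^2n\le Cs^{-1/2}\Big(\int f^4n^2\Big)^{1/2}.
$$

So the $L^2$ norm of $n$ on every unit disc is at most $Cs^{-1/2}$.

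Equation (18) also gives $\frac12\Delta n\ge|\nabla\psi|^2-C|\psi||\nabla\psi|-Cn$, hence $-\Delta n\le Cn$. At the center of a unit disc, such a nonnegative subsolution is bounded by a constant times its $L^2$ norm on the disc [10]. Therefore $sN\le C\sqrt s$.

Finally, $|\partial U/\partial\bar\psi|\le C\sqrt N\,d$, so $\mathcal E\le3\sqrt N\|\chi\|+CsN\mathcal D$. By Eq. (17), the minimum is at least

$$
(1-CsN)\|\chi\|^2+s(a-Cs^2N^2)\mathcal D^2.
$$

This is nonnegative for small $s$, which proves Eq. (9) in case (a).

***Weakly Immiscible Condensates.*** For case (b) it suffices to treat $p\in[p_1,0.9]$, since (a) covers the rest. Put $r^2=|\chi|^2+(n-1)^2+n_-^2$. We show that, for small $a$ and $s$,

$$
\langle r^2\rangle+s\langle W_0-ad^2\rangle\ge0. \tag{19}
$$

This gives Eq. (9) whenever $A-1\ge1/s$.

Again we consider a minimizer. Its equation gives $\frac12\Delta n\ge n^2-Cn$, so $n\le C$ by the maximum principle. Elliptic regularity then bounds all derivatives of $\psi$ uniformly. The equation also gives $\mathcal E\le C(\|r\|+s\mathcal D)$.

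*Step 1: fields with $r=0$ on the plane.* View $\mathbf m=\sqrt2\,\psi_i$ as a unit vector in $\mathbb R^4$. It solves $-\Delta\mathbf m=k_0^2\mathbf m$, so it is analytic with bounded derivatives. We use an induction familiar from the theory of minimal surfaces in spheres [11].

Let $\mathbf m_j=\Pi^j\mathbf m$ for $j\in\mathbb Z$, where $\Pi^{-1}=\Pi^\dagger/k_0^2$, and use the bilinear dot product. If $\mathbf m_j\cdot\mathbf m_j$ is constant, then $\mathbf m_j\cdot\mathbf m_{j+1}=0$. Hence $\Pi^\dagger(\mathbf m_{j+1}\cdot\mathbf m_{j+1})=0$, and Liouville's theorem makes this product constant too. Negative $j$ follow by conjugation. Applying $\Pi$ and inducting on $|i-j|$ shows that every $\mathbf m_i\cdot\mathbf m_j$ is constant.

By analyticity, $\mathbf m(\mathbf r)\cdot\mathbf m(\mathbf r')$ depends only on $\mathbf r-\mathbf r'$. Translations therefore act on $\mathbf m$ by orthogonal matrices, so $\mathbf m$ is a sum of at most two uniform circular motions in orthogonal planes. Since $\chi=0$, the layers share their wave vectors $\pm\mathbf k,\pm\mathbf k'$.

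Suppose both pairs occur and are not parallel. The components of $n=1$ at $2\mathbf k$ and $\mathbf k\mp\mathbf k'$, and those of $\mathrm{Re}\,\omega=0$ at $\mathbf k\pm\mathbf k'$, give

$$
F_{-\mathbf k}^\dagger F_{\mathbf k}=0,\qquad
|F_{\pm\mathbf k'}^\dagger F_{\mathbf k}|=|F_{\mp\mathbf k'}^\dagger F_{-\mathbf k}|,\qquad
|F_{\pm\mathbf k'}\wedge F_{\mathbf k}|=|F_{\mp\mathbf k'}\wedge F_{-\mathbf k}|.
$$

Lagrange's identity gives $|F_{\pm\mathbf k'}||F_{\mathbf k}|=|F_{\mp\mathbf k'}||F_{-\mathbf k}|$, and adding the two signs gives $|F_{\mathbf k}|=|F_{-\mathbf k}|$. The same holds for $\mathbf k'$. Each pair of amplitudes is thus orthogonal and of equal length, so the total polarization vanishes. The difference of the layer spin densities is $-2\,\mathrm{Re}Z$, which has zero mean by Eq. (11). So each layer has zero mean polarization.

The local polarization of a layer is $\mathbf m^TM\mathbf m$, with $M$ symmetric and $M^2=1$. Let the circles have radii $\cos\beta$ and $\sin\beta$. Let $b\in[0,2]$ be the squared Frobenius norm of the block of $M$ connecting their planes. Each diagonal block then has squared norm $2-b$. Averaging over the two phases bounds the variance of the polarization by

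$$
\tfrac14(2-b)(\cos^4\beta+\sin^4\beta)+b\cos^2\beta\sin^2\beta\le\tfrac12.
$$

Here $\langle u\rangle=\langle v\rangle=0$, so Eq. (7) gives $\langle W_0\rangle\ge p^2-\frac12$. Since $4|w|^2\le1$, every such noncollinear field satisfies

$$
\mathcal S:=4\Lambda\|w\|^2-4\|Z\|^2-\|u-v\|^2\ge0,\qquad \Lambda=\tfrac32-p^2<1, \tag{20}
$$

and has $\mathcal D$ bounded away from zero.

*Step 2: a local density for $\mathcal S$.* For general fields, Eqs. (12) and (14) give

$$
p^2\mathcal S+\|u+v\|^2\simeq\mathcal J+4(\Lambda p^2-k_0^2)\|w\|^2+4k_0^2z_R+\mathcal B(w)+\tfrac12\mathcal B(u)+\tfrac12\mathcal B(v). \tag{21}
$$

Here $\Lambda p^2-k_0^2=(2-p^2)(p^2-\frac12)>0$.

Choose smooth functions $f_\pm(x)$ that vanish near $0$ and equal $x-p_\pm/2$ near $p_\pm/2$. Any expression $f(|\phi|^2)J(\phi)$ is a divergence. Therefore $\mathcal J=\langle j\rangle$, where

$$
j=\sum_i\Big\{[u-f_+(|F_i|^2)]J(F_i)-[v-f_-(|G_i|^2)]J(G_i)\Big\}.
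$$

Let $J_*$ be the largest modulus of the four Jacobians, and put $d_1^2=d^2+|\nabla X|^2+|\nabla Y|^2$. Where $d$ is small, we may assume by symmetry that $F_2$ and $G_2$ are small. The brackets with $i=1$ are then $O(d^2)$, and the terms with $i=2$ are $O(d\,d_1^2)$. So $|j|\le C(J_*+d)d_1^2$ there, while $|j|\le CJ_*$ everywhere. Hence, for each $\epsilon>0$, there is $\epsilon'>0$ such that

$$
J_*\le\epsilon'\quad\Longrightarrow\quad|j|\le\epsilon d_1^2. \tag{22}
$$

Choose a smooth, compactly supported kernel $K$ such that $|\hat K|^2$ is uniformly within $\epsilon/4$ of $(4k_0^2-q^2)_+$. Define

$$
\Phi=j+\epsilon d_1^2+4(\Lambda p^2-k_0^2)|w|^2+4k_0^2(\mathrm{Re}Z)^2+|K*w|^2+\tfrac12|K*u|^2+\tfrac12|K*v|^2.
$$

By Eq. (22), $\Phi\ge0$ wherever $J_*\le\epsilon'$. By Eqs. (20) and (21), the noncollinear fields of Step 1 have $\langle\Phi\rangle\ge\epsilon\mathcal D^2/2$.

*Step 3: localization.* A field of Step 1 has $J_*\le C|\mathbf k\times\mathbf k'|$. So either $J_*\le\epsilon'/2$ everywhere, or the field is noncollinear and doubly periodic with a cell of bounded size. In the second case, the integral of $\Phi$ over any disc of a fixed large radius $L$ is positive.

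We claim that, for some $l$, all fields with our derivative bounds obey

$$
\int_{|\mathbf r|<L}\Phi\ge-l\int_{|\mathbf r|<l}r^2.
$$

Otherwise take counterexamples with $l\to\infty$, allowing $p$ to vary. Since $\Phi$ is bounded, a subsequence converges locally, with all derivatives, to a field with $r=0$. In the first case above, $\Phi\ge0$ on the disc for large $l$. In the second, its integral is eventually positive. Both are contradictions.

We average the claim over the center of the disc and use Eqs. (10), (11) and (21). This gives

$$
\|u-v\|^2+4\|Z\|^2\le4\Lambda\|w\|^2+C\epsilon\mathcal D^2+C_\epsilon(\mathcal E^2+\|r\|^2). \tag{23}
$$

To control $X$ and $Y$, note that $\big||X|-|Y|\big|\le|w|$ and

$$
\big||F|^2|Y|-|G|^2|X|\big|=\big||F_1G_2|-|F_2G_1|\big|\,\big||F_1G_1|-|F_2G_2|\big|\le|Z||F||G|.
$$

Since $|F|^2-|G|^2=p+u-v$, these give $|X|+|Y|\le C(|w|+|Z|+|u-v|)$. For small $\epsilon$, Eq. (23) and $\Lambda<1$ now imply

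$$
\langle W_0\rangle\ge2a\mathcal D^2-C(\mathcal E^2+\|r\|^2).
$$

Inserting $\mathcal E\le C(\|r\|+s\mathcal D)$ proves Eq. (19) for small $s$. This completes the proofs of the Proposition and Theorem 1.

***High Density.*** To prove Theorem 2, consider one layer with components $(U,V)$ and phases $\alpha_U,\alpha_V$. Write $|U|=\sqrt{n_i}\,c$ and $|V|=\sqrt{n_i}\,s$, with $c^2+s^2=1$. Up to a sign, its SOC energy is $4\,\mathrm{Re}\langle\Omega\rangle$, where $\Omega=\bar V\Pi U-\Pi(s^2\bar VU)$. Writing plane vectors as complex numbers,

$$
|\Omega|=\sqrt{n_i}\,sc\,\Big|c|U|\nabla\alpha_U+s|V|\nabla\alpha_V-ic(1+2s^2)\nabla|U|+is(1+2c^2)\nabla|V|\Big|.
$$

The squares of the four coefficients sum to $2+12s^2c^2\le5$. Hence

$$
|\nabla\psi_i|^2-4|\Omega|\ge-20\,n_{i\uparrow}n_{i\downarrow}/n_i.
$$

For $p=1$ we have $H+2h=h(D+1)^2+(1-h)(k^2+2\tau_z\mathbf k\cdot\boldsymbol\sigma)$. With $x_i=2n_i$ and $n_{i\uparrow}n_{i\downarrow}\le x_i^2/16$, it follows that

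$$
E-(\gamma-2h)\ge h\|\chi\|^2+\tfrac12\sum_i\Big\langle\gamma(x_i-1)^2+\min\{0,\ \kappa x_i^2-5(1-h)x_i\}\Big\rangle.
$$

The bracket is nonnegative if $[2\gamma+5(1-h)]^2\le4\gamma(\gamma+\kappa)$, which is the stated condition. Equality forces $\chi=0$, so $\psi$ is constant and layer symmetric. Equation (1) then selects ZM1.

***Excited Band Condensation.*** For unequal SOC, the Hamiltonian of Ref. [5] is, up to a constant,

$$
H_\delta=k^2+2\Gamma\,\mathbf k\cdot\boldsymbol\sigma+\Gamma^2-1-2h\tau_x,
$$

where $\Gamma=\mathrm{diag}(1,\delta)$ acts on the layers.

**Theorem 3.** *Fix parameters covered by Theorem 1, with $p<1$. For sufficiently small $|1+\delta|$, a single plane wave of polarization $p+O(|1+\delta|)$ is exact, up to phase, rotation and time reversal. If $\delta\ne-1$, a finite fraction of its atoms occupies an excited band.*

*Proof.* The spinors with $d=0$ form two tori, exchanged by time reversal. In a tube around the first we use the coordinates

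$$
\alpha=\arg F_1,\qquad \theta=\arg(-G_1/F_1),\qquad \mathbf y=(u,v,e^{i\theta}X,e^{-i\theta}Y).
$$

The second tube is treated by time reversal. Let $\mathbf k(\theta)$ be the momentum in Eq. (4). Set

$$
\varpi^2=|\nabla\mathbf y|^2+|\nabla\theta|^2+|\nabla\alpha-\mathbf k(\theta)|^2
$$

in the tubes, and $\varpi=0$ outside. We first show that fields with bounded $\psi$ and $\nabla\psi$ satisfy

$$
\|\varpi\|^2\le C(\|\chi\|^2+\mathcal D^2). \tag{24}
$$

Equation (11) controls $\nabla X$ and $\nabla Y$. Likewise,

$$
\Pi(\bar G_iF_i)=p_-|F_i|^2-p_+|G_i|^2+O(|\chi|)=O(d+|\chi|)
$$

controls $\nabla(\bar G_iF_i)$. In Eq. (13) insert $-\Delta F=k_0^2F+\Pi^\dagger\chi_2-p_+\chi_1$ and integrate the term $\Pi^\dagger\chi_2$ by parts. Since $k_0^2|F|^2-|\nabla F|^2=O(d+\varpi)$, we obtain

$$
\|\nabla u\|^2\le C(\mathcal D^2+\mathcal D\|\varpi\|+\|\chi\|^2).
$$

These gradients control $\nabla\mathbf y$ and $\nabla\theta$, and Eq. (3) then controls $\nabla\alpha-\mathbf k(\theta)$. Absorbing $\mathcal D\|\varpi\|$ gives Eq. (24).

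Now consider $E_\delta-\mu\langle n\rangle$. At $\delta=-1$ and a suitable $\mu_0$, it equals $\|\chi\|^2+\kappa\langle W\rangle$ plus a constant. By Eq. (9), its plane-wave energy, minimized over momentum, has a nondegenerate minimum at $\mathbf y=0$.

Put $\epsilon=|1+\delta|$. By the implicit function theorem, this minimum persists for $(\delta,\mu)$ near $(-1,\mu_0)$. Its density has a positive derivative in $\mu$, so we can choose $\mu=\mu_0+O(\epsilon)$ to keep $n=1$. The minimum then lies at $\mathbf y_\epsilon=O(\epsilon)$. By rotation symmetry its momentum is $O_\epsilon\mathbf k(\theta)$, where $O_\epsilon=1+O(\epsilon)$ is a rotation times a dilation. We measure $E_\delta-\mu\langle n\rangle$ from its value on this plane wave.

Let $\psi$ be an unconstrained minimizer. As before, the maximum principle and elliptic regularity bound $\psi$ and $\nabla\psi$. Rotate and rescale space to undo $O_\epsilon$, and shift $\mathbf y_\epsilon$ to zero using a cutoff supported in the tubes. Call the resulting field $\phi$.

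The perturbed energy density of $\psi$ equals the unperturbed density of $\phi$ plus a smooth remainder of order $\epsilon$. At $\mathbf y=0$ and $\varpi=0$, this remainder vanishes together with its derivatives in $\mathbf y$ and $\nabla\alpha$, because both plane-wave energies are minimal there. Its only linear terms are

$$
\mathbf a'(\theta)\cdot\nabla\theta+\sum_l\mathbf b_l(\theta)\cdot\nabla y_l,
$$

where $\mathbf a$ and $\mathbf b_l$ are vectors of order $\epsilon$ that rotate with $\theta$. Subtract the divergence of $\mathbf a+\sum_l\mathbf b_ly_l$, cut off smoothly in $\mathbf y$. What remains is bounded by $C\epsilon(d^2+\varpi^2)$.

By Eqs. (9) and (24), the perturbed energy is at least $(a-C\epsilon)(\|\chi\|^2+\mathcal D^2)$, evaluated on $\phi$. For small $\epsilon$ this is nonnegative, and it vanishes only for the plane waves.

Finally, $H_\delta$ conserves helicity. The plane wave has finite overlap with the lowest band of each helicity, because this holds at $\delta=-1$. These two bands have the form $\varepsilon(k\pm\frac{1+\delta}2)$. They are split at the condensate momentum for small $1+\delta\ne0$, since $0<k_0<\sqrt{1-h^2}$ implies $\varepsilon'(k_0)\ne0$. ∎

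***Discussion and Conclusion.*** The polarized plane wave and its excited-band continuation, proposed variationally in Ref. [5], are exact Gross-Pitaevskii ground states at finite interaction. In the regimes above, no stripe, lattice, domain pattern or other state can reach their energy. The polarization is $t'/[2(1-\kappa)]$, and increasing the density alone drives the gas into the zero-momentum phase at the boundary (6).

The results are statements within mean-field theory. We have not evaluated $\kappa_0$, the range of $c_{12}$ in case (b), or the range of $\delta$ in Theorem 3. All three are independent of the system size but may be small. For $t'<2(1-\kappa_0)$, the densities between those covered by Theorems 1 and 2 remain open, as does the range $\sqrt2<t'\lesssim1.60$ at intermediate $c_{12}$.
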